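\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Generators for invariant vector fields]{An elementary construction of
the $K$-invariant vector fields on a symmetric space $G/K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

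\begin{abstract}
Let $G/K$ be a complex symmetric space with $G$ simple and simply connected,
and let $\J$ be the algebra of $K$-biinvariant regular functions on $G$.
Agricola and Goodman proved that, after localization at some $\psi\in\J$, the
$K$-invariant vector fields on $G/K$ are generated by the gradients of the
generators of $\J$, together with their images under the complex structure in
the hermitian case. We give a short proof from the basic structure theory of
semisimple groups. It uses no separation of variables theorem, no spherical
functions, no quoted multiplicity formula and no classification. One further
argument shows that the localization is unnecessary. The theorems of Agricola
and Goodman on flatness and on the conjugation action follow, and we add a
short proof of their harmonicity theorem for $\SL(2,\C)$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the module $\X(G/K)^K$ of $K$-invariant regular
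vector fields on a complex symmetric space $G/K$. Here $G$ is semisimple and
simply connected, $K$ is the fixed group of an involution, and $\g=\fk+\p$ is
the corresponding decomposition. The ring of scalars is $\J=\C[G/K]^K$. For
simple $\g$, the main theorem of Agricola and Goodman
\cite[Theorem 2.2]{AG} takes algebraically independent generators of $\J$ and
produces from their gradients a set of generators for a localization
$\X(G/K)^K_\psi$. Our purpose is to give a simpler proof of this theorem.

The proof in \cite{AG} has three substantial inputs. Richardson's separation
of variables theorem \cite{Ric} shows that $\X(G/K)^K$ is free of rank
$\dim\p^M$, where $M$ is the centralizer of a Cartan subspace $\fa\subset\p$.
The leading terms of spherical functions \cite{Vre} show that the gradients
are independent. Finally, the space $\p^M$ is taken from Bang-Jensen's work on
multiplicities of $K$-types \cite[Lemma 5.7 and Prop.~5.14]{BJ}. This last
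input is the one that separates the hermitian from the non-hermitian case.
None of the three is used here.

In Section~\ref{s-fixed} we prove the inequality
\[
 \dim\p^M\ \le\ r\,(1+\dim\z),
\]
where $r$ is the rank of $G/K$ and $\z$ is the center of $\fk$
(Proposition~\ref{pM.prop}). The key observation is that, for a parity reason,
\emph{every} $M$-fixed restricted root vector is a highest weight vector for
some ordering of the roots. Its average over a compact form of $K$ is
therefore a nonzero element of $\z$. In Section~\ref{s-gen} the theorem of
Agricola and Goodman follows by orthogonal projection, with an explicit $\psi$
and without assuming $\g$ simple (Theorem~\ref{main.thm}).

The rest of the paper is not needed for that proof. We show that one can take
$\psi=1$ (Theorem~\ref{global.thm}), which \cite{AG} obtains only for the
conjugation action. Section~\ref{s-flat} recovers the flatness theorem and the
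theorem on conjugation-invariant fields \cite[Theorems 3.1 and 4.1]{AG}.
Section~\ref{s-sl2} replaces the long calculation behind the harmonicity
theorem for $\SL(2,\C)$ \cite[Theorem 5.3]{AG} by a short one. Numbers of
statements in \cite{AG} refer to the arXiv version.

Several of our tools have a history. The linear analogue of the theorem, for
smooth vector fields on $\p$, is due to Ra\"\i s and to Sliman-Bouattour
\cite{Sli}; see the account in \cite{BK}. The Gram determinant that serves as
our $\psi$ already occurs there. For stable polar representations, the recent
paper \cite{BFM} expresses the rank of the module of invariant vector fields
by the analogue of $\dim\p^M$. The averaging in Lemma~\ref{average.lem} is one
direction of the Cartan--Helgason theorem \cite[Ch.~V, \S4]{Hel84}, which we
reprove in the case needed. Its application to the highest root is familiar
from the theory of invariant cones of Kostant and Vinberg \cite{Vin}. The
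elements of $M$ used in Lemma~\ref{parity.lem} are standard
\cite[Ch.~VII, \S5]{Kna}. Okuda \cite[\S6]{Oku} relates the parity of the
Cartan integers of the highest root to the hermitian property, using the list
of real simple Lie algebras. The removal of denominators in
Section~\ref{ss-global} is a descent of differential forms in the manner of
Solomon \cite{Sol}, Steinberg \cite{Ste65} and Brion \cite{Bri}.

\section{$M$-fixed vectors in the isotropy representation}\label{s-fixed}

\subsection{Notation and standard facts}\label{ss-not}

Let $G$ be a connected, simply connected, semisimple complex algebraic group
with an involution $\theta$. The group $K=G^\theta$ is connected
\cite[\S8]{Ste68}. Let $\g=\fk+\p$ be the eigenspace decomposition, $\z$ the
center of $\fk$, and $B$ the Killing form of $\g$. We use the following
textbook facts (see \cite{Hel78} and \cite[Ch.~VI--VII]{Kna}).

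There is a $\theta$-stable real form $\g_\R=\fk_\R+\p_\R$ on which
$\langle X,Y\rangle=-B(X,\theta Y)$ is positive definite. Fix a maximal
abelian subspace $\fa_\R\subset\p_\R$, with complexification $\fa$. Its
dimension $r$ is the rank of $G/K$. Let $G_\R$, $K_\R$, $A_\R$ be the
corresponding analytic subgroups of $G$. Then $K_\R$ is compact, and
\begin{equation}\label{kak}
 G_\R=K_\R A_\R K_\R\quad\text{is Zariski dense in $G$.}
\end{equation}
The group $A=\exp\fa$ is an algebraic torus on which $\theta$ acts by
inversion. We write $M$ for the centralizer of $\fa$ in $K_\R$.

The nonzero weights of $\fa_\R$ in $\g_\R$ form a root system $\Sigma$,
possibly not reduced, with real root spaces $\g_\alpha$. Put
$n(\alpha,\beta)=2(\alpha,\beta)/(\beta,\beta)$. Let $\Sigma^+$ be any positive
system and $N=\exp\sum_{\alpha\in\Sigma^+}\g_\alpha$. Then
\begin{equation}\label{pdec}
 \p_\R=\fa_\R\oplus\bigoplus_{\alpha\in\Sigma^+}(1-\theta)\g_\alpha ,
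\end{equation}
with $(1-\theta)\g_\alpha\cong\g_\alpha$ as an $M$-module, and by the Bruhat
decomposition
\begin{equation}\label{bruhat}
 \theta(N)MA_\R N\quad\text{is dense in $G_\R$.}
\end{equation}

We consider two cases:
\begin{enumerate}
\item[(i)] $\fk$ is semisimple, that is, $\z=0$;
\item[(ii)] $\z=\C J$, and $I=(\ad J)|_\p$ satisfies $I^2=-1$.
\end{enumerate}
When $\g$ is simple, one of them holds \cite[Ch.~VIII]{Hel78}. In case (ii)
the operator $I$ commutes with $\Ad K$, because $K$ is connected.

\subsection{Parity and averaging}

Let $S$ be the set of $\alpha\in\Sigma$ with $\g_\alpha^M\ne0$.

\begin{lem}\label{parity.lem}
If $\alpha\in S$, then $n(\alpha,\beta)$ is even for every $\beta\in\Sigma$.
\end{lem}

\begin{proof}
Let $H_\beta\in\fa_\R$ be the coroot of $\beta$, and choose $X\in\g_\beta$ so
that $(H_\beta,X,-\theta X)$ is an $\mathfrak{sl}_2$-triple. The associated
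homomorphism $\SL(2,\C)\to G$ sends $-1$ to
\[
 \exp\pi(X+\theta X)=\exp(\pi iH_\beta).
\]
This element lies in $K_\R\cap A\subset M$, and it acts on $\g_\alpha$ by
$(-1)^{n(\alpha,\beta)}$.
\end{proof}

\begin{lem}\label{average.lem}
For every $\alpha\in\Sigma$ one has $\dim_\R\g_\alpha^M\le\dim\z$.
\end{lem}

\begin{proof}
Let $0\neq E\in\g_\alpha^M$. Choose $\Sigma^+$ so that $(\alpha,\beta)\ge0$
for all $\beta\in\Sigma^+$. If $\gamma=\alpha+\beta$ were a root for some
$\beta\in\Sigma^+$, then both terms in
\[
 n(\alpha,\gamma)+n(\beta,\gamma)=2
\]
would be positive, so $n(\alpha,\gamma)$ could not be even. This contradicts
Lemma~\ref{parity.lem}. Hence $N$ fixes $E$.

The transpose of $\Ad g$ is $\Ad\theta(g)^{-1}$. So for
$g=\theta(u)mau'$, with $u,u'\in N$, $m\in M$ and $a\in A_\R$, we get
\[
 \langle\Ad(g)E,E\rangle=\langle\Ad(mau')E,\Ad(u)^{-1}E\rangle
 =a^\alpha\langle E,E\rangle>0 .
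\]
By (\ref{bruhat}), the function $\langle\Ad(g)E,E\rangle$ is nonnegative on
$G_\R$. It is positive at $g=1$, so its integral over $K_\R$ is positive. Thus
the linear map
\[
 E\longmapsto\int_{K_\R}\Ad(k)E\,dk
\]
is injective on $\g_\alpha^M$.

The values of this map commute with $\fk$, and so do their $\p$-components.
But if $Z\in\p$ commutes with $\fk$, then $[Z,\p]\subset\fk$ is orthogonal to
$\fk$. Then $Z$ is central in $\g$, so $Z=0$. Hence the values lie in the real
form $\z\cap\g_\R$ of $\z$.
\end{proof}

\begin{prop}\label{pM.prop}
One has $\dim\p^M\le r(1+\dim\z)$. In case {\rm(i)}, $\p^M=\fa$. In case
{\rm(ii)}, $\p^M=\fa\oplus I\fa$, and this sum is $B$-orthogonal.
\end{prop}

\begin{proof}
Suppose $\alpha,\beta\in S$ are not orthogonal. Then $n(\alpha,\beta)$ and
$n(\beta,\alpha)$ are nonzero even integers, and their product is
$4\cos^2\angle(\alpha,\beta)$. So both are $2$ or both are $-2$, and
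$\beta=\pm\alpha$. Therefore $S\cap\Sigma^+$ consists of mutually orthogonal
roots and has at most $r$ elements. Now (\ref{pdec}) and
Lemma~\ref{average.lem} give the inequality, which settles case (i).

In case (ii), $I\fa$ is an $r$-dimensional subspace of $\p^M$. It is
orthogonal to $\fa$, since $B([J,H],H')=B(J,[H,H'])=0$ for $H,H'\in\fa$. As
$B$ is nondegenerate on $\fa$, the sum $\fa+I\fa$ is direct. It has dimension
$2r$, so it equals $\p^M$.
\end{proof}

\section{Generators for the $K$-invariant vector fields}\label{s-gen}

\subsection{Covariant maps and gradients}

Since $T(G/K)=G\times_K\p$, a $K$-invariant regular vector field on $G/K$ is
the same as a regular map $\Phi:G\to\p$ with
\[
 \Phi(kgk')=\Ad(k')^{-1}\Phi(g)\qquad(k,k'\in K).
\]
We call such a map \emph{covariant}. By (\ref{kak}), covariant maps and
elements of $\J$ are determined by their restrictions to $A$. For $m\in M$ and
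$a\in A$ we have $\Phi(a)=\Phi(mam^{-1})=\Ad(m)\Phi(a)$, so
\begin{equation}\label{values}
 \Phi(A)\subset\p^M .
\end{equation}

For $\varphi\in\J$ define $\grad\varphi:G\to\g$ by
$B(\grad\varphi(g),Z)=\frac{d}{dt}\varphi(g\exp tZ)|_{t=0}$. Right invariance
of $\varphi$ gives $\grad\varphi(g)\in\fk^\perp=\p$, and left invariance gives
$\Ad(g)\grad\varphi(g)\in\p$. The map $\grad\varphi$ is covariant. If
$Z=\grad\varphi(a)$ with $a\in A$, then applying $\theta$ to $\Ad(a)Z\in\p$
yields $\Ad(a^2)Z=Z$. This forces $Z\in\fa$ on the dense set where
$a^{2\alpha}\ne1$ for all $\alpha\in\Sigma$. Hence, as observed in \cite{AG},
\begin{equation}\label{grad}
 \grad\varphi(A)\subset\fa .
\end{equation}

\subsection{The generation theorem}

As in \cite{AG}, we are given algebraically independent generators
$\varphi_1,\dots,\varphi_r$ of $\J$ (they exist by \cite{Ric}). Put
$\Phi_i=\grad\varphi_i$, and let $X_i$ be the corresponding vector field. In
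case (ii), let $Y_i$ be the vector field corresponding to $I\Phi_i$. If $\Phi$
and $\Phi'$ are covariant, then $B(\Phi,\Phi')\in\J$. So we may set
\[
 \Gamma=\big[B(\Phi_i,\Phi_j)\big]_{1\le i,j\le r},\qquad
 \psi=\det\Gamma\in\J .
\]

\begin{thm}\label{main.thm}
The function $\psi$ is nonzero, and the $\J_\psi$-module $\X(G/K)^K_\psi$ is
free. A basis is
\begin{enumerate}
\item[(i)] $X_1,\dots,X_r$, if $\fk$ is semisimple;
\item[(ii)] $X_1,\dots,X_r,Y_1,\dots,Y_r$, if $\z=\C J$ with $(\ad J)^2=-1$
on $\p$.
\end{enumerate}
\end{thm}

\begin{proof}
The restrictions $\varphi_i|_A$ are algebraically independent, so their
Jacobian on the $r$-dimensional torus $A$ is not identically zero. By
(\ref{grad}), their gradients at $a\in A$ are the vectors $\Phi_i(a)$. Hence
$\psi|_A\ne0$, and $\Phi_1(a),\dots,\Phi_r(a)$ is a basis of $\fa$ for all $a$
in the dense set $A_\psi=\{a\in A:\psi(a)\ne0\}$. Together with
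Proposition~\ref{pM.prop}, this shows that the listed fields are linearly
independent over $\J_\psi$.

For a covariant map $\Phi$ put
\[
 c_i(\Phi)=\sum_j(\Gamma^{-1})_{ij}\,B(\Phi,\Phi_j)\ \in\ \psi^{-1}\J .
\]
At each point of $A_\psi$, the vector $\sum_ic_i(\Phi)\Phi_i$ is the
orthogonal projection of $\Phi$ onto $\fa$. We now apply (\ref{values}) and
Proposition~\ref{pM.prop}. In case (i) we have $\Phi(a)\in\fa$, so on $A_\psi$
\begin{equation}\label{exp1}
 \Phi=\sum_ic_i(\Phi)\,\Phi_i .
\end{equation}
In case (ii) we have $\Phi(a)=H+IH'$ with $H,H'\in\fa$, and $H$, $H'$ are the
projections of $\Phi(a)$, $-I\Phi(a)$ onto $\fa$. So on $A_\psi$
\begin{equation}\label{exp2}
 \Phi=\sum_ic_i(\Phi)\,\Phi_i-\sum_ic_i(I\Phi)\,I\Phi_i .
\end{equation}
After multiplication by $\psi$, both sides of (\ref{exp1}) or (\ref{exp2}) are
covariant maps that agree on $A$. Hence they agree on $G$.
\end{proof}

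For simple $\g$, this proves \cite[Theorem 2.2]{AG} in full.

\subsection{Removing the localization}\label{ss-global}

\begin{thm}\label{global.thm}
The vector fields listed in Theorem~\ref{main.thm} form a basis of
$\X(G/K)^K$ over $\J$.
\end{thm}

\begin{proof}
By (\ref{exp1}) and (\ref{exp2}), it suffices to show that $c_i(\Phi)\in\J$
for every covariant map $\Phi$.

First, the dominant map $f=(\varphi_1,\dots,\varphi_r):A\to\C^r$ is finite,
and hence surjective. Indeed, embed $G$ in some $\SL(n,\C)$ with $A$ diagonal.
The characteristic polynomial of $\theta(g)^{-1}g$ has coefficients in $\J$.
For $g=a\in A$ its roots are the squares of the diagonal entries of $a$. So
these entries, which generate $\C[A]$, are integral over $\J|_A$.

Identify $\J$ with the polynomial ring of $\C^r$, and write
$c_i(\Phi)=p_i/q$, where $p_1,\dots,p_r,q$ have no common factor. Let $\omega$
be the regular $1$-form on $A$ given by $\omega_a(aZ)=B(\Phi(a),Z)$ for
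$Z\in\fa$. The projection property of the $c_i(\Phi)$ says that
\begin{equation}\label{forms}
 q\,\omega=\sum_ip_i\,d\varphi_i
\end{equation}
on $A_\psi$, and hence on $A$.

Suppose $q$ is not constant. An irreducible factor of $q$ fails to divide some
$p_i$, say $p_1$. So there is $y\in\C^r$ with $q(y)=0$ and $p_1(y)\ne0$. Since
$f$ is finite and surjective, some irreducible curve in $A$ maps onto the line
through $y$ parallel to the first axis. On its normalization, a suitable local
coordinate at a point over $y$ gives a holomorphic arc $s\mapsto a(s)\in A$
with
\[
 f(a(s))=y+(s^e,0,\dots,0),\qquad e\ge1 .
\]
Pull (\ref{forms}) back to this arc. The left side is divisible by $s^e$. The
right side is $p_1(f(a(s)))\,es^{e-1}ds$, which is not. Hence $q$ is constant.
\end{proof}

\section{Flat vector fields and the conjugation action}\label{s-flat}

\subsection{Flat vector fields}

Let $P=\{g\theta(g)^{-1}:g\in G\}$ be the image of the Cartan embedding.
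Following \cite{AG}, the invariant vector field on $G/K$ given by $\Phi$ is
\emph{flat} if $y\Phi(y)\in T_yP$ for all $y\in P$. A $K$-invariant vector
field $y\mapsto y\Lambda(y)$ on $P$ is \emph{flat} if $\Lambda(y)\in\p$ and
$\Ad(y)\Lambda(y)=\Lambda(y)$ for all $y\in P$.

\begin{cor}\label{flat.cor}
If $\fk$ is semisimple, every $K$-invariant regular vector field on $G/K$ or
on $P$ is flat. If $\g$ is simple and $\fk$ is not semisimple, then $Y_1$ is
not flat.
\end{cor}

\begin{proof}
The variety $P$ is an orbit for the action $y\mapsto gy\theta(g)^{-1}$.
Differentiating shows that $T_yP=y\,\p_y$, where $\p_y$ is the
$(-1)$-eigenspace of the involution $\Ad(y)^{-1}\theta$. So $\Phi$ is flat
exactly when $\Ad(y)\Phi(y)=\Phi(y)$ on $P$. By (\ref{kak}), the
$K$-conjugates of $A$ are dense in $P$. The condition may therefore be tested
on generic $y\in A$, where it means $\Phi(y)\in\fa$. Both statements about
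$G/K$ now follow from (\ref{values}), (\ref{grad}) and
Proposition~\ref{pM.prop}.

Let $\fk$ be semisimple, and let $\Lambda$ define an invariant field on $P$.
For $a\in A$ we have $\p_{a^2}=\Ad(a)^{-1}\p$, so
$\Ad(a)\Lambda(a^2)\in\p^M=\fa$. Thus $\Lambda(A)\subset\fa$, and flatness
follows by equivariance and density.
\end{proof}

\subsection{Conjugation-invariant vector fields}

\begin{cor}
The gradients of the fundamental characters of $G$ form a basis of the
conjugation-invariant regular vector fields on $G$ over $\C[G]^{\Ad G}$. All
conjugation-invariant fields are flat.
\end{cor}

\begin{proof}
Take $G\times G$ with the involution that exchanges the factors. The fixed
group is the diagonal, which is semisimple. The map $(g,h)\mapsto gh^{-1}$
identifies the symmetric space with $G$, the $K$-action with conjugation, and
the two invariant metrics up to a constant. The algebra $\J$ becomes
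$\C[G]^{\Ad G}$, which is freely generated by the fundamental characters
\cite[\S6]{Ste65}. Apply Theorem~\ref{global.thm} and
Corollary~\ref{flat.cor}.
\end{proof}

\section{Separation of variables for $\SL(2,\C)$}\label{s-sl2}

Let $G=\SL(2,\C)$ and $t=\tr g$. Choose linear coordinates
$x_0=t/2,x_1,x_2,x_3$ on the $2\times2$ matrices in which
$\det=x_0^2+\dots+x_3^2$ and $\mathrm{SU}(2)$ is the real unit sphere.
Conjugation fixes $x_0$ and acts on $(x_1,x_2,x_3)$ through
$\mathrm{SO}(3,\C)$. Let $H_n$ be the space of harmonic polynomials in
$x_1,x_2,x_3$ that are homogeneous of degree $n$. It is the irreducible module
generated by $(g_{12})^n$. Put $H=\bigoplus_nH_n$; this is the space of
harmonics used in \cite{AG} and \cite{KM}.

Let $\Psi$ be the vector field $g\mapsto g(g-g^{-1})$. Let $\Delta$ be the
Casimir operator, normalized to have eigenvalue $d(d+2)$ on the matrix
coefficients of $S^d\C^2$. Both are invariant under conjugation.

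\begin{thm}
Multiplication $\C[G]^{\Ad G}\otimes H\to\C[G]$ is bijective, and $H$ is the
kernel of
\[
 D=-t^3\Delta+t\,\Psi^2+(t^2+4)\Psi .
\]
\end{thm}

\begin{proof}
Put $\rho=x_1^2+x_2^2+x_3^2$. Classically,
$\C[x_1,x_2,x_3]=\C[\rho]\otimes H$. The equation of $G$ is $\rho=1-t^2/4$, so
$\C[G]=\C[t]\otimes H$, and the invariants are $\C[t]$.

Let $h\in H_n$ and $d=m+n$. By the Cayley--Hamilton theorem,
$g(g-g^{-1})=tg-2$. Hence $\Psi t=t^2-4$ and $\Psi x_j=tx_j$ for $j=1,2,3$.
This gives
\begin{align*}
 \Psi(t^mh)&=\big(d\,t^{m+1}-4m\,t^{m-1}\big)h,\\
 \Psi^2(t^mh)&=\big(d(d+1)t^{m+2}-4(2m^2+2mn+n)t^m+16m(m-1)t^{m-2}\big)h .
\end{align*}
On the Zariski dense subgroup $\mathrm{SU}(2)$, the operator $-\Delta$ is the
Laplacian of the unit sphere. For a homogeneous polynomial $F$ of degree $d$
in $x_0,\dots,x_3$, polar coordinates therefore give
$\Delta F=d(d+2)F-\sum_{j=0}^3\partial^2F/\partial x_j^2$ on $G$. Since $h$ is
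harmonic,
\[
 \Delta(t^mh)=\big(d(d+2)t^m-4m(m-1)t^{m-2}\big)h .
\]
Combining the three formulas, we obtain
\[
 D(t^mh)=\big(-4m(m+2n+1)\,t^{m+1}+16m(m-2)\,t^{m-1}\big)h .
\]
So $D$ acts on $\C[t]\otimes H_n$ through an operator on $\C[t]$ that kills
the constants and raises the degree of every nonconstant polynomial by one.
Its kernel there is $H_n$.
\end{proof}

\begin{NB}
The formula for $\Delta(t^mh)$ confirms the conjecture $\tilde R=0$ made in
the proof of \cite[Theorem 5.3]{AG}. In the arXiv version of that proof, the
formula for $\Psi^2$ has $mn$ in place of $2mn$. This changes the leading
coefficient of $D(t^mh)$ but not the conclusion.
\end{NB}

\end{document}
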